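\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage[mathscr]{euscript}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lem}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Hm}{\mathscr{H}_\mu}
\newcommand{\A}{\mathfrak{A}}

\title[Hausdorff operators between Fock spaces]{Boundedness, compactness and ideal membership of Hausdorff operators between Fock spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{30H20, 47B38, 47B10}
\keywords{Hausdorff operator; Fock space; operator ideal; summing operator}

\begin{document}

\begin{abstract}
We characterize the bounded and the compact Hausdorff operators between any two mixed norm Fock spaces, for all exponents in $(0,\infty]$ and for complex measures. In particular, if $p<q$, a Hausdorff operator maps $F^q_\alpha$ into $F^p_\alpha$ exactly when its measure is concentrated on $[1,\infty)$ and its moments belong to $\ell^s$, $1/s=1/p-1/q$. These results come from a stronger one: the Hausdorff operator belongs to a given quasi-Banach operator ideal if and only if an explicit diagonal operator does. For positive measures the two spaces may carry different, non-Gaussian, weights. Nuclear and summing Hausdorff operators are characterized as an application.
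\end{abstract}

\maketitle

\section{Introduction}

Hausdorff operators are averages of dilations. Their study on Fock spaces was started by Galanopoulos and Stylogiannis \cite{GS} and continued in \cite{BFR,BG,Bonet,Liu}. A measure $\mu$ on $(0,\infty)$ determines the operator and the moments
\begin{equation}\label{eq:H}
\Hm f(z)=\int_0^\infty f\Big(\frac zt\Big)\frac{d\mu(t)}{t},\qquad \mu_n=\int_0^\infty\frac{d\mu(t)}{t^{n+1}},
\end{equation}
and the problem is to read the properties of $\Hm$ from $(\mu_n)$.

The main theorem of Blasco and Galbis \cite[Theorem 4.1]{BG} shows that, for $\mu\ge0$ and $p\le q$, the operator $\Hm:F^p_\alpha\to F^q_\alpha$ is bounded if and only if $\mu((0,1))=0$. The same condition describes boundedness on each mixed norm space $F^{p,q,\alpha}$ (see Section \ref{sec:pre} for the definitions). For a target smaller than the domain they characterize the pair $(F^1_\alpha,F^{\infty,1,\alpha})$, and otherwise give necessary and sufficient conditions that do not match. Similar gaps remain in their results on nuclear and summing operators.

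We treat all pairs of spaces and drop the positivity of the measure. Theorem \ref{th:main} states that, for a complex measure $\mu$, the operator $\Hm:F^{p_1,q_1,\alpha}\to F^{p_2,q_2,\beta}$ is bounded if and only if
$$
|\mu|((0,\tau))=0\quad\text{and}\quad\big(\tau^n(n+1)^\gamma\mu_n\big)\in\ell^s,
$$
where
\begin{equation}\label{eq:param}
\tau=\sqrt{\frac\alpha\beta},\quad \frac1s=\Big(\frac1{q_2}-\frac1{q_1}\Big)_+,\quad
2\gamma=\Big(\frac1{p_1}-\frac1{p_2}\Big)_+-\Big(\frac1{q_1}-\frac1{q_2}\Big)_+ .
\end{equation}
It also characterizes compactness. We deduce it from Theorem \ref{th:ideal}, by which $\Hm$ and an explicit diagonal operator belong to the same quasi-Banach operator ideals. For the classical Fock spaces and $\mu$ concentrated on $[1,\infty)$ this reads
$$
\Hm\in\A(F^p_\alpha,F^q_\alpha)\iff\operatorname{diag}(\mu_n)\in\A(\ell^p,\ell^q)
$$
for every such ideal $\A$. For positive measures, the domain and the target may carry two unrelated weights from a class containing $e^{-\alpha|z|^a}$ for all $a,\alpha>0$ (Theorem \ref{th:weighted}). The resulting criterion is false for arbitrary radial weights (Example \ref{ex:fail}).

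Let us compare this with other work. Liu \cite{Liu} studies boundedness and compactness of $\Hm$ on a weighted mixed norm space with $p,q\ge1$. Fang and Tien \cite{FT} determine the inclusions between the spaces $F^{p,q,\alpha}$, which is the case $\mu=\delta_1$. The closest results concern Toeplitz operators, whose relation to Hausdorff operators is discussed in \cite{BFR}. If $\mu\ge0$ is concentrated on $[1,\infty)$, then $\Hm$ acts on monomials as the Toeplitz operator with symbol $\int e^{-\alpha(t-1)|z|^2}d\mu(t)$. Hence the case $\mu\ge0$ of Theorem \ref{th:main} can also be derived from the criteria for positive Toeplitz operators of Hu and Lv \cite{HL} and, for mixed norms, of Dileep, Fang and Tien \cite{DFT}. Nuclear and summing Toeplitz operators are considered in \cite{HW,MLZ}. The criteria of \cite{HL,DFT} require a positive symbol and a single Gaussian weight. What is new here is the treatment of complex measures, where cancellation changes the answer (Example \ref{ex:osc}), of two weights, and of arbitrary ideals.

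The proof splits Taylor series into blocks of length about $\sqrt n$. Such decompositions are well known, see \cite{GW,Lusky}, and a sequence space model for $F^{p,q,\alpha}$ is given in \cite{FT}; we prove the version we need. The main point is that, on the blocks that matter, the normalized moments are smooth and stay comparable to their maximum on a fixed proportion of the block. We select those blocks by a slowly varying majorant, a device familiar from the frequency envelopes of harmonic analysis.

Sections \ref{sec:pre} and \ref{sec:mixed} contain the tools. Section \ref{sec:diag} reduces Hausdorff operators to diagonal ones, and Sections \ref{sec:bounded} and \ref{sec:small} deal with boundedness and compactness. Examples are given in Section \ref{sec:ex}, and the last section is devoted to summing operators.

\section{Preliminaries and notation}\label{sec:pre}

We write $u_n(z)=z^n$, $x_+=\max\{x,0\}$ and $1/\infty=0$. The Taylor coefficients of $f$ are denoted by $a_n$. The constants $C$, and those implicit in $\lesssim$ and $\asymp$, may depend on the exponents, weights, ideal and other fixed parameters, but not on the measure, functions or indices.

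For $f$ entire and $0<p\le\infty$, let $M_p(f,r)$ be the normalized $L^p$ mean of $f$ on $|z|=r$. It increases with $r$, the function $\log M_p(f,e^x)$ is convex, and $M_\infty(f,r)\lesssim M_p(f,2r)$; see \cite[Theorems 1.5 and 5.9]{Duren}.

\begin{definition}
A function $\phi\in C[0,\infty)$ is an \emph{admissible weight} if $\psi(x)=\phi(e^x)$ is of class $C^2$, with $\psi'>0$ and $\psi''\asymp\psi'$ on $\mathbb R$. For $0<p,q\le\infty$, $F^{p,q}_\phi$ is the quasi-Banach space of entire functions with
$$
\|f\|=\big\|M_p(f,r)e^{-\phi(r)}\big\|_{L^q((0,\infty),\,r\,dr)}<\infty .
$$
For $\phi(r)=\alpha r^2/2$ we denote it by $F^{p,q,\alpha}$, and $F^p_\alpha=F^{p,p,\alpha}$. The closure of the polynomials in $F^\infty_\alpha$ is $f^\infty_\alpha$.
\end{definition}

The weights $\alpha r^a$, $a,\alpha>0$, are admissible. So are $\alpha r^a+b\log r$ and $r^a\log^br$ after a modification on a bounded interval.

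Clearly $\|u_n\|^{1/n}\to\infty$. From $|a_n|(r/2)^n\lesssim M_p(f,r)$ we get
\begin{equation}\label{eq:coef}
|a_n|\,\|u_n\|\lesssim2^n\|f\|.
\end{equation}
In the Gaussian case, Stirling's formula gives
\begin{equation}\label{eq:gauss}
\|u_n\|_{F^{p,q,\alpha}}\asymp\sqrt{n!/\alpha^n}\,(n+1)^{\frac1{2q}-\frac14}.
\end{equation}

For $k\ge1$ define $x_k$ by $\psi'(x_k)=k^2$, and put
$$
r_k=e^{x_k},\qquad r_0=0,\qquad v_k=(r_k^2/k)^{1/q}.
$$
Since $(\log\psi')'\asymp1$, we have $x_l-x_k\asymp\log(l/k)$ for $l\ge k$. Consequently
\begin{equation}\label{eq:geom}
x_{k+1}-x_k\asymp\frac1k,\quad \int_{r_{k-1}}^{r_k}r\,dr\asymp\frac{r_k^2}k,\quad v_l\le(1+|k-l|)^Cv_k,
\end{equation}
and the intervals $[x_k-2/k,x_k+2/k]$ have bounded overlap. On the $k$-th of them $\psi''\lesssim k^2$, so
\begin{equation}\label{eq:taylor}
|\psi(x_k+\xi)-\psi(x_k)-k^2\xi|\le C,\qquad|\xi|\le2/k.
\end{equation}

We shall use the blocks and intervals
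$$
I_k=\{n\in\mathbb Z:(k-1)^2\le n<k^2\},\qquad J_k=[(k-1)^2,(k+1)^2],\qquad k\ge1.
$$
For a sequence $c=(c_n)_{n\ge0}$ let $c^{(k)}$ be its restriction to $I_k$, with entries $c_{k,j}=c_{(k-1)^2+j}$, $0\le j<2k-1$. The space $\ell^{p,q}$ has quasi-norm $\|(\|c^{(k)}\|_p)_k\|_q$, so $\ell^{p,p}=\ell^p$. We write $D_d$ for the diagonal operator $(c_n)\mapsto(d_nc_n)$, and $\Delta_\lambda$ for the one that multiplies $c^{(k)}$ by $\lambda_k$, $k\ge1$.

By an \emph{ideal} $\A$ we mean a quasi-Banach operator ideal \cite{Pietsch}, defined on Banach spaces if all the exponents involved are at least $1$ and on quasi-Banach spaces otherwise. Thus $\A(X,Y)$ is a space of operators which contains those of finite rank and is complete for a quasi-norm satisfying
$$
\|T\|\le\A(T),\quad\A(x^*\otimes y)\le\|x^*\|\|y\|,\quad\A(UTV)\le\|U\|\A(T)\|V\|.
$$
The bounded, compact, nuclear and $r$-summing operators are examples. By the Aoki--Rolewicz theorem, for each pair $(X,Y)$ and all small enough $\kappa\in(0,1]$,
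\begin{equation}\label{eq:AR}
\A\Big(\sum T_j\Big)^\kappa\lesssim\sum\A(T_j)^\kappa,
\end{equation}
the series being convergent when the right side is finite. Note also that $|d'_n|\le|d_n|$ for all $n$ implies $\A(D_{d'})\le\A(D_d)$.

\begin{lem}\label{lem:spread}
Let $\kappa$ satisfy \eqref{eq:AR} for the pair $(\ell^{p_1,q_1},\ell^{p_2,q_2})$. Let $R>2/\kappa$, $0<\varepsilon\le1$, $N_k=\lceil\varepsilon k\rceil$, $G\subset\mathbb N$ and $\lambda_k\ge0$. Let $T$ be the diagonal operator with entry $\lambda_k$ at the first $N_k$ places of $I_k$, $k\in G$, and zero elsewhere. Put
$$
\lambda_j^*=\sup_{k\in G}(1+|j-k|)^{-R}\lambda_k\qquad(\sup\emptyset=0).
$$
If $T\in\A(\ell^{p_1,q_1},\ell^{p_2,q_2})$, then $\Delta_{\lambda^*}\in\A$ and $\A(\Delta_{\lambda^*})\lesssim\A(T)$. In particular $\Delta_{(j^{-R})}\in\A$.
\end{lem}

\begin{proof}
For $h\in\mathbb Z$ let $T_h$ multiply the block $I_{k+h}$ by $\lambda_k$ when $k\in G$ and $k+h\ge1$, and vanish on the other blocks. Since $|I_{k+h}|\le2k(1+|h|)$, we can split each $I_{k+h}$ into $\lceil2(1+|h|)/\varepsilon\rceil$ possibly empty pieces with at most $N_k$ elements. Let $V_l$ move the $l$-th piece of $I_{k+h}$ to the first places of $I_k$, for all such $k$, discarding the other coordinates, and let $U_l$ move these pieces back. These maps are contractions on every $\ell^{p,q}$, and $T_h=\sum_lU_lTV_l$. Hence $\A(T_h)^\kappa\lesssim(1+|h|)\A(T)^\kappa$. So $\sum_h(1+|h|)^{-R}T_h$ converges in $\A$ to a diagonal operator which dominates $\Delta_{\lambda^*}$ and has quasi-norm $\lesssim\A(T)$. For the last assertion take $G=\{1\}$ and $\lambda_1=1$.
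\end{proof}

\section{Mixed normed Fock spaces}\label{sec:mixed}

In this section $\phi$ is admissible and $0<p,q\le\infty$. We first show that a polynomial with frequencies near $k^2$ is concentrated near $|z|=r_k$.

\begin{lem}\label{lem:decay}
There is $\delta>0$ such that, if $k,l\ge1$ and $P$ is a linear combination of the $u_n$ with $|n-k^2|\le6k$, then
$$
M_p(P,r)e^{-\phi(r)}\lesssim e^{-\delta|k-l|}M_p(P,r_k)e^{-\phi(r_k)},\qquad r_{l-1}\le r\le r_l.
$$
\end{lem}

\begin{proof}
Both $z^{k^2+6k}P(1/z)$ and $z^{6k-k^2}P(z)$ are polynomials, so their means increase. Therefore, for $r=e^x$, the left side is at most $e^{-\Theta(x)}M_p(P,r_k)e^{-\phi(r_k)}$, where
$$
\Theta(x)=\int_{x_k}^x(\psi'-k^2-6k)\ \text{ if }x\ge x_k,\qquad
\Theta(x)=\int_x^{x_k}(k^2-6k-\psi')\ \text{ if }x\le x_k.
$$
The interval $[x_j,x_{j+1}]$ has length $\asymp1/j$, and on it $j^2\le\psi'\le(j+1)^2$. There the integrand is at least $j$ if $j\ge k+7$ or $j\le k-8$, and at least $-6k\ge-48j$ for the remaining (at most $14$) values of $j$. This gives $\Theta(x)\ge\delta|k-l|-C$ when $l\ge2$. The case $l=1$ follows from the estimate at $r=r_1$, since $M_p(P,\cdot)$ increases and $\phi$ is bounded on $[0,r_1]$.
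\end{proof}

Define, for $z\in\C$,
$$
\sigma_k(z)=k^{-1/p}v_ke^{-\phi(r_k)}r_k^{z}.
$$
Then
\begin{equation}\label{eq:mono}
\|u_n\|\asymp k^{1/p}\sigma_k(n),\qquad n\ge0,\quad|n-k^2|\le6k.
\end{equation}
Indeed, the upper estimate follows from Lemma \ref{lem:decay} and \eqref{eq:geom}. For the lower one, restrict the norm to $|\log r-x_k|\le1/k$ and use \eqref{eq:taylor}.

\begin{proposition}\label{prop:AS}
Let $\tilde p=\min\{p,1\}$, let $K>1/\tilde p$ be an integer and let $\varepsilon,B>0$. For $k\ge2$ let $N_k$ be an integer with $\varepsilon k\le N_k\le2k-1$, put $\theta_{k,j}=2\pi j/N_k$, and let $h_k\in C^K(\mathbb R)$ satisfy
\begin{equation}\label{eq:window}
\operatorname{supp}h_k\subset J_k,\qquad|h_k^{(\nu)}|\le Bk^{-\nu}\quad(0\le\nu\le K).
\end{equation}
Define
$$
(Af)_{k,j}=\sum_nh_k(n)\sigma_k(n)a_ne^{in\theta_{k,j}},\qquad k\ge2,\ 0\le j<N_k,
$$
the other coordinates being zero, and
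$$
Sc=\sum_{k\ge2}P_k,\qquad P_k=\sum_n\frac{h_k(n)}{\sigma_k(n)}\Big(\frac1{N_k}\sum_{j=0}^{N_k-1}c_{k,j}e^{-in\theta_{k,j}}\Big)u_n .
$$
Then $A:F^{p,q}_\phi\to\ell^{p,q}$ and $S:\ell^{p,q}\to F^{p,q}_\phi$ are bounded, with bounds depending only on $p,q,\phi,K,\varepsilon,B$.
\end{proposition}

We call the functions $h_k$ the \emph{windows} of $A$ or $S$.

\begin{proof}
Let $W_k(\theta)=\sum_nh_k(n)e^{in\theta}$. Then $|W_k|\lesssim k$. The coefficients of $(1-e^{i\theta})^KW_k(\theta)$ are $K$-th differences of $h_k$, and only $O(k)$ of them are nonzero. Hence
$$
|W_k(\theta)|\lesssim k\,\Omega_k(\theta),\qquad\Omega_k(\theta)=(1+k|1-e^{i\theta}|)^{-K}.
$$
The function $\Omega_k$ varies by a bounded factor on arcs of length $2\pi/N_k$, such as $Q_l=[\theta_{k,l},\theta_{k,l+1}]$. Moreover $\sum_{j<N_k}\Omega_k(\theta_{k,j})^{\tilde p}\lesssim1$. By Young's inequality if $p\ge1$, and by subadditivity of $t^p$ if $p<1$,
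\begin{equation}\label{eq:matrix}
\big\|\big(\Omega_k(\theta_{k,j}-\theta_{k,l})\big)_{0\le j,l<N_k}\big\|_{\ell^p\to\ell^p}\lesssim1.
\end{equation}

We start with $S$. Since
$$
\sigma_k(0)P_k(r_ke^{i\theta})=\frac1{N_k}\sum_jc_{k,j}W_k(\theta-\theta_{k,j}),
$$
estimating on each $Q_l$ and using \eqref{eq:matrix} gives $v_ke^{-\phi(r_k)}M_p(P_k,r_k)\lesssim\|c^{(k)}\|_p$. By Lemma \ref{lem:decay} and \eqref{eq:geom}, for $r_{l-1}\le r\le r_l$,
$$
v_le^{-\phi(r)}\Big(\sum_kM_p(P_k,r)^{\tilde p}\Big)^{1/\tilde p}\lesssim\sup_ke^{-\delta|k-l|/2}\|c^{(k)}\|_p .
$$
So $\sum P_k$ converges locally uniformly, and $\|Sc\|$ is controlled by the $\ell^q$ norm in $l$ of the right side, which is $\lesssim\|c\|_{\ell^{p,q}}$.

We turn to $A$. Fix $k$ and put
$$
g(\zeta)=f(r_ke^\zeta)e^{-k^2\zeta-\phi(r_k)},\qquad E(\xi)=M_p(f,r_ke^\xi)e^{-k^2\xi-\phi(r_k)}.
$$
Thus $g$ is entire and $2\pi i$-periodic, and $E(\xi)$ is its $L^p$ mean on $\operatorname{Re}\zeta=\xi$. Let $b_l=\max_{\theta\in Q_l}|g(i\theta)|$. From
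$$
(Af)_{k,j}=\frac{\sigma_k(0)}{2\pi}\int_0^{2\pi}f(r_ke^{i\theta})W_k(\theta_{k,j}-\theta)\,d\theta
$$
and \eqref{eq:matrix} we get $\|(Af)^{(k)}\|_p\lesssim v_kk^{-1/p}\|b\|_p$. If $p<\infty$, the sub-mean value inequality for $|g|^p$ on discs of radius $1/k$ gives $\|b\|_p^p\lesssim k^2\int_{-1/k}^{1/k}E^p$. If $p=\infty$, then $\|b\|_p=E(0)$. In both cases
$$
\|(Af)^{(k)}\|_p\lesssim v_k\sup_{|\xi|\le1/k}E(\xi).
$$
By \eqref{eq:taylor}, $E(\xi)\asymp M_p(f,r)e^{-\phi(r)}$ for $r=r_ke^\xi$, $|\xi|\le2/k$. This settles the case $q=\infty$. If $q<\infty$, then $E^q$ is convex, so $E(\xi)^q$ is at most the average of $E^q$ over $[\xi-1/k,\xi+1/k]$. Therefore
$$
\|(Af)^{(k)}\|_p^q\lesssim r_k^2\int_{-2/k}^{2/k}E^q\lesssim\int_{|\log r-x_k|\le2/k}M_p(f,r)^qe^{-q\phi(r)}r\,dr,
$$
and we sum over $k$ using the bounded overlap.
\end{proof}

\section{Hausdorff operators. Reduction to diagonal operators}\label{sec:diag}

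From now on $\mu$ is a complex Radon measure on $(0,\infty)$, not necessarily finite, whose variation satisfies $|\mu|_n=\int t^{-n-1}d|\mu|(t)<\infty$ for all $n\ge0$. This just says that \eqref{eq:H} makes sense for polynomials. The function
$$
m(z)=\int_0^\infty t^{-z-1}d\mu(t)
$$
is continuous on $\operatorname{Re}z\ge0$ and holomorphic in the interior, and $m(n)=\mu_n$. We say that $\Hm$ is \emph{defined on} $X$ if its integral converges absolutely for all $f\in X$ and $z\in\C$. This is understood to be part of any assertion that $\Hm$ is bounded on $X$ or belongs to an ideal.

\begin{lem}\label{lem:def}
$\Hm$ is defined on $X=F^{p,q}_\phi$ if and only if $\sum|a_n||\mu|_nr^n<\infty$ for all $f\in X$ and $r>0$. In that case $\Hm f=\sum\mu_na_nu_n$.
\end{lem}

\begin{proof}
If $f\in X$, then $g=\sum4^{-n}|a_n|u_n\in X$ by \eqref{eq:coef}, and $\int g(4r/t)\,d|\mu|(t)/t=\sum|a_n||\mu|_nr^n$. This proves necessity. The rest is Fubini's theorem.
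\end{proof}

Let $X=F^{p_1,q_1}_{\phi_1}$ and $Y=F^{p_2,q_2}_{\phi_2}$, with admissible weights and exponents in $(0,\infty]$. We consider two situations, and attach a number $\lambda_0$ to each.
\begin{itemize}
\item[(P)] $\mu$ is positive. We put $\lambda_0=0$.
\item[(C)] $\mu$ is complex and concentrated on $[1,\infty)$, and $\phi_1=\phi_2$. We put $\lambda_0=|\mu|_0$.
\end{itemize}
Define
$$
d_n=\mu_n\frac{\|u_n\|_Y}{\|u_n\|_X}(n+1)^{\frac1{2p_1}-\frac1{2p_2}},\qquad\lambda_k=\max_{n\in I_k}|d_n|\quad(k\ge1).
$$
With $\sigma_k^X,\sigma_k^Y$ the functions of Section \ref{sec:mixed} for the two spaces, let $m_k=m\,\sigma_k^Y/\sigma_k^X$. By \eqref{eq:mono},
\begin{equation}\label{eq:mk}
|m_k(n)|\asymp|d_n|,\qquad n\ge0,\quad|n-k^2|\le6k.
\end{equation}
Fix an integer $K>1/\min\{p_1,p_2,1\}$. The next lemma contains the regularity of the moments on which everything rests.

\begin{lem}\label{lem:reg}
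Assume {\rm(P)} or {\rm(C)}, with $\mu\ne0$. Let $R>0$, suppose that $\lambda_k=O(k^R)$, and put
$$
\Lambda_j=\sup_{k\ge0}(1+|j-k|)^{-R}\lambda_k\in(0,\infty),\qquad j\ge1.
$$
There are $\varepsilon\in(0,1/4]$ and $k_0\ge2$, independent of $\mu$, such that the following hold with $N_k=\lceil\varepsilon k\rceil$ and $G=\{k\ge k_0:\Lambda_k\le2\lambda_k\}$.
\begin{itemize}
\item[(i)] $|m_k^{(\nu)}(x)|\lesssim\Lambda_kk^{-\nu}$ for $k\ge2$, $x\in J_k$ and $0\le\nu\le K$.
\item[(ii)] For each $k\in G$ there is an integer $b_k$ such that $[b_k-N_k,b_k+N_k]\subset[(k-1)^2,k^2-1]$ and $|m_k|\gtrsim\lambda_k$ on $[b_k-N_k,b_k+N_k]$.
\item[(iii)] $\displaystyle\Lambda_j\lesssim\sup_{k\in G}(1+|j-k|)^{-R}\lambda_k+j^{-R}\max_{0\le k<k_0}\lambda_k$ for $j\ge1$.
\end{itemize}
\end{lem}

\begin{proof}
(i) Assume (P). Then $m_k$ is a positive superposition of real exponentials. So it is convex on $[0,\infty)$ and $|m_k(z)|\le m_k(\operatorname{Re}z)$. If $x\in J_k$ and $|z-x|\le k/2$, then $(k-2)^2\le\operatorname{Re}z\le(k+2)^2$, and \eqref{eq:mk} gives
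$$
|m_k(z)|\le m_k((k-2)^2)+m_k((k+2)^2)\lesssim\lambda_{k-1}+\lambda_{k+3}\lesssim\Lambda_k.
$$
Now apply Cauchy's estimates.

Assume (C). Then $\sigma_k^Y/\sigma_k^X$ does not depend on $z$, and it is $\lesssim k^b$ for some $b$ by \eqref{eq:geom}. For $x>0$,
$$
|m^{(\nu)}(x)|\le\lambda_0\sup_{t\ge1}t^{-x}\log^\nu t\le\nu!\,\lambda_0x^{-\nu}.
$$
Fix an integer $L>\max\{K,b+R\}$, and let $F(y)=m_k(k^2+ky)$ on the interval where $k^2+ky\in J_k$. This interval contains $[-1,0]$ and has length $4$. Since $x\ge k^2/4$ on $J_k$, we have $|F^{(\nu)}|\lesssim\lambda_0k^{b-\nu}$ for $\nu\le L$. As $\Lambda_k\ge(1+k)^{-R}\lambda_0$, this proves (i) for $k<L$, and shows that $|F^{(L)}|\lesssim\Lambda_k$ for all $k$.

Let $k\ge L$, and let $P$ be the Taylor polynomial of $F$ at $0$ of degree $L-1$. Then $|(F-P)^{(\nu)}|\lesssim\Lambda_k$ for $\nu\le L$. The points $y_j=-j\lfloor k/L\rfloor/k$, $1\le j\le L$, lie in $[-1,0]$, are $1/(2L)$-separated, and satisfy $k^2+ky_j\in I_k$. By \eqref{eq:mk}, $|F(y_j)|\lesssim\lambda_k$, and hence $|P(y_j)|\lesssim\Lambda_k$. By Lagrange's interpolation formula all the coefficients of $P$ are $\lesssim\Lambda_k$ in modulus. Thus $|F^{(\nu)}|\lesssim\Lambda_k$ for $\nu\le K$, which is (i).

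(ii) Suppose $k\ge2$ and $\Lambda_k\le2\lambda_k$, and take $n_k\in I_k$ with $|d_{n_k}|=\lambda_k$. Then $|m_k(n_k)|\gtrsim\lambda_k$, while $|m_k'|\lesssim\lambda_k/k$ on $J_k$. Hence, for a small enough $\varepsilon\le1/4$, we have $|m_k(x)|\gtrsim\lambda_k$ whenever $x\in J_k$ and $|x-n_k|\le4\varepsilon k$. Let $k_0=\lceil1/\varepsilon\rceil$. For $k\ge k_0$ we have $2N_k\le4\varepsilon k\le2k-2$. So $[(k-1)^2,k^2-1]$ has a subinterval of length $2N_k$ with integer endpoints which contains $n_k$, and it has the required property.

(iii) Choose $k\ge0$ with $\Lambda_j\le2(1+|j-k|)^{-R}\lambda_k$. If $k<k_0$, use $j\le k_0(1+|j-k|)$. If $k\ge k_0$, the inequality $1+|j-l|\le(1+|j-k|)(1+|k-l|)$ gives $\Lambda_k\le(1+|j-k|)^R\Lambda_j\le2\lambda_k$, so $k\in G$.
\end{proof}

\begin{theorem}\label{th:ideal}
Assume {\rm(P)} or {\rm(C)} and let $\A$ be an ideal. The following are equivalent:
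\begin{itemize}
\item[(i)] $\Hm\in\A(X,Y)$.
\item[(ii)] $D_d\in\A(\ell^{p_1,q_1},\ell^{p_2,q_2})$.
\item[(iii)] $\Delta_\lambda\in\A(\ell^{p_1,q_1},\ell^{p_2,q_2})$.
\end{itemize}
Moreover $\A(\Hm)+\lambda_0\asymp\A(D_d)+\lambda_0\asymp\A(\Delta_\lambda)+\lambda_0$.
\end{theorem}

\begin{proof}
We may assume $\mu\ne0$. Take $\kappa$ satisfying \eqref{eq:AR} for both pairs of spaces, and $R>\max\{2/\kappa,1/p_1\}$. Testing on monomials and on unit vectors gives, for $k\ge1$,
\begin{equation}\label{eq:test}
\lambda_k\le k^{1/p_1}\|\Hm\|,\qquad\lambda_k\le\|D_d\|\le\|\Delta_\lambda\|.
\end{equation}
So each of the three conditions implies $\lambda_k=O(k^R)$. We assume this and use the notation of Lemma \ref{lem:reg}. We show that each condition is equivalent to
\begin{itemize}
\item[(iv)] $\Delta_\Lambda\in\A(\ell^{p_1,q_1},\ell^{p_2,q_2})$.
\end{itemize}
Fix a real function $\chi\in C^\infty(\mathbb R)$ supported in $[-1,1]$ with $\sum_{l\in\mathbb Z}\chi(x-l)^2=1$.

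\smallskip
(iv) $\Rightarrow$ (iii) $\Rightarrow$ (ii). Use $|d_n|\le\lambda_k\le\Lambda_k$ for $n\in I_k$.

\smallskip
(iv) $\Rightarrow$ (i). In case (C), $\Hm$ is defined on all entire functions. In case (P), $d_n$ grows at most polynomially, so \eqref{eq:coef} gives $|a_n|\mu_n=O(3^n/\|u_n\|_Y)$ for $f\in X$. Since $\|u_n\|_Y^{1/n}\to\infty$, Lemma \ref{lem:def} shows that $\Hm$ is defined on $X$.

For $\iota\in\{0,1,2\}$ and $k\ge2$ let $g_{\iota,k}(x)=\chi(3\sqrt{x_+}-3k+\iota)$. These functions satisfy \eqref{eq:window}, and $g_{\iota,k}$ is supported in an interval of length at most $4k/3<2k-1$. Also, $\sum_{\iota,k}g_{\iota,k}(n)^2$ equals $1$ for $n\ge2$ and $0$ for $n=0,1$. We apply Proposition \ref{prop:AS} with $2k-1$ points in the $k$-th block. Let $S_\iota:\ell^{p_2,q_2}\to Y$ have windows $g_{\iota,k}$, and let $A_\iota:X\to\ell^{p_1,q_1}$ have windows $g_{\iota,k}m_k/\Lambda_k$. The latter satisfy \eqref{eq:window} by Lemma \ref{lem:reg}(i).

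Distinct integers in the support of $g_{\iota,k}$ are not congruent modulo $2k-1$. So the $n$-th coefficient of $S_\iota\Delta_\Lambda A_\iota f$ is
$$
\sum_kg_{\iota,k}(n)^2m_k(n)\frac{\sigma_k^X(n)}{\sigma_k^Y(n)}a_n=\sum_kg_{\iota,k}(n)^2\mu_na_n.
$$
Consequently
$$
\Hm f=\mu_0a_0u_0+\mu_1a_1u_1+\sum_{\iota=0}^2S_\iota\Delta_\Lambda A_\iota f.
$$
As $|\mu_0|+|\mu_1|\lesssim\|\Delta_\Lambda\|$, we obtain $\A(\Hm)\lesssim\A(\Delta_\Lambda)$.

\smallskip
(i) or (ii) $\Rightarrow$ (iv). Let $T$ be the operator of Lemma \ref{lem:spread}, for the set $G$ and the numbers $N_k$ of Lemma \ref{lem:reg}. By part (ii) of that lemma and \eqref{eq:mk}, each $I_k$ with $k\in G$ contains $N_k$ indices at which $|d_n|\gtrsim\lambda_k$. Permuting coordinates within blocks, we get $\A(T)\lesssim\A(D_d)$ under (ii).

Under (i) we factor $T$ through $\Hm$. Let $g_k(x)=\chi((x-b_k)/N_k)$ for $k\in G$. We apply Proposition \ref{prop:AS} with $N_k$ points in the $k$-th block, and with zero windows for $k\notin G$. Let $S:\ell^{p_1,q_1}\to X$ have windows $g_k$, and let $A:Y\to\ell^{p_2,q_2}$ have windows $g_k\lambda_k/m_k$. These satisfy \eqref{eq:window}, because $|m_k|\gtrsim\lambda_k$ and $|m_k^{(\nu)}|\lesssim\lambda_kk^{-\nu}$ on the support of $g_k$. The supports are pairwise disjoint, and the sum of $g_k(n)^2$ over any residue class modulo $N_k$ is $1$. Hence, for $k\in G$ and $j<N_k$,
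$$
(A\Hm Sc)_{k,j}=\frac{\lambda_k}{N_k}\sum_{l=0}^{N_k-1}c_{k,l}\sum_ng_k(n)^2e^{in(\theta_{k,j}-\theta_{k,l})}=\lambda_kc_{k,j}.
$$
Thus $T=A\Hm S$ and $\A(T)\lesssim\A(\Hm)$.

In either case, Lemmas \ref{lem:spread} and \ref{lem:reg}(iii) give
$$
\A(\Delta_\Lambda)\lesssim\A(T)+\max_{0\le k<k_0}\lambda_k .
$$
This proves (iv). The equivalence of quasi-norms follows from the estimates obtained, from \eqref{eq:test}, and from $\lambda_0\le2^R\Lambda_1\le2^R\|\Delta_\Lambda\|$.
\end{proof}

\section{Boundedness and compactness}\label{sec:bounded}

We keep the notation of Section \ref{sec:diag}, and $s$ is given by \eqref{eq:param}.

\begin{theorem}\label{th:weighted}
Assume {\rm(P)} or {\rm(C)} and put
$$
\eta_n=|\mu_n|\frac{\|u_n\|_Y}{\|u_n\|_X}(n+1)^{\frac12\left(\frac1{p_1}-\frac1{p_2}\right)_+-\frac1{2s}}.
$$
Then $\Hm:X\to Y$ is bounded if and only if $\eta\in\ell^s$, and $\|\Hm\|+\lambda_0\asymp\|\eta\|_s+\lambda_0$. If $s<\infty$, boundedness implies compactness. If $s=\infty$, the operator is compact if and only if $\eta_n\to0$.
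\end{theorem}

\begin{proof}
By Theorem \ref{th:ideal}, applied to the bounded and to the compact operators, we may replace $\Hm$ by $\Delta_\lambda$. Let $a=(1/p_2-1/p_1)_+$. The identity $\ell^{p_1}(I_k)\to\ell^{p_2}(I_k)$ has norm $(2k-1)^a$. By H\"older's inequality and its case of equality,
$$
\|\Delta_\lambda\|=\big\|\big((2k-1)^a\lambda_k\big)_{k\ge1}\big\|_s .
$$
Applied to the tails of $\lambda$, this formula shows that a bounded $\Delta_\lambda$ is compact if $s<\infty$, or if $s=\infty$ and $k^a\lambda_k\to0$. If $k^a\lambda_k\not\to0$, there are unit vectors supported in different blocks whose images are bounded away from zero, and $\Delta_\lambda$ is not compact.

For $n\in I_k$ we have $\eta_n\asymp k^{a-1/s}|d_n|$. This finishes the case $s=\infty$, and gives $\|\eta\|_s\lesssim\|\Delta_\lambda\|$ when $s<\infty$.

Conversely, let $s<\infty$, $\mu\neq0$ and $\eta\in\ell^s$. Then $\lambda_k\lesssim k^{1/s}\|\eta\|_s$ for $k\ge1$, so Lemma \ref{lem:reg} applies with any fixed $R>a+1/s$. Its part (ii) and \eqref{eq:mk} yield $\sum_{k\in G}(k^a\lambda_k)^s\lesssim\|\eta\|_s^s$. By part (iii) and $j\le k(1+|j-k|)$,
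\begin{align*}
\sum_{j\ge1}(j^a\lambda_j)^s&\lesssim\sum_{k\in G}(k^a\lambda_k)^s\sum_j(1+|j-k|)^{(a-R)s}+\max_{0\le k<k_0}\lambda_k^s\\
&\lesssim\|\eta\|_s^s+\lambda_0^s.\qedhere
\end{align*}
\end{proof}

For Gaussian weights no assumption on the sign or the support of the measure is needed.

\begin{theorem}\label{th:main}
Let $0<p_1,q_1,p_2,q_2\le\infty$ and $\alpha,\beta>0$, let $\tau,s,\gamma$ be as in \eqref{eq:param}, and let $\mu$ be a complex measure. The following are equivalent:
\begin{itemize}
\item[(i)] $\Hm:F^{p_1,q_1,\alpha}\to F^{p_2,q_2,\beta}$ is bounded.
\item[(ii)] $|\mu|((0,\tau))=0$ and $\big(\tau^n(n+1)^\gamma\mu_n\big)\in\ell^s$.
\end{itemize}
In that case $\Hm$ is compact if and only if $\tau^n(n+1)^\gamma\mu_n\to0$, which is automatic when $q_2<q_1$. For $\mu\ge0$, $\|\Hm\|$ is comparable to the $\ell^s$ norm of the sequence in {\rm(ii)}.
\end{theorem}

\begin{proof}
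The map $g\mapsto g(\tau\,\cdot)$ is an isomorphism of $F^{p_2,q_2,\beta}$ onto $F^{p_2,q_2,\alpha}$. Composing $\Hm$ with it gives $\mathscr H_{\tilde\mu}$, where $d\tilde\mu(t)/t$ is the image of $d\mu(t)/t$ under $t\mapsto t/\tau$, and $\tilde\mu_n=\tau^n\mu_n$. So we may assume $\alpha=\beta$. By \eqref{eq:gauss}, $\eta_n\asymp(n+1)^\gamma|\mu_n|$. In view of Theorem \ref{th:weighted}, it only remains to see that (i) implies $|\mu|((0,1))=0$. This is a version of the classical theorem on bounded moments.

Testing on $u_n$ shows that $\mu_n$ grows at most polynomially. The exponential function belongs to the domain, so by Lemma \ref{lem:def}
$$
\Phi(z)=\int_0^\infty e^{-iz/t}\frac{d\mu(t)}t=\sum_{n=0}^\infty\mu_n\frac{(-iz)^n}{n!}
$$
is entire, of exponential type at most $1$. It is bounded by $|\mu|_0$ on $\mathbb R$, so $|\Phi(z)|\le|\mu|_0e^{|\operatorname{Im}z|}$ by the Phragm\'en--Lindel\"of principle. On $\mathbb R$, $\Phi$ is the Fourier transform of a finite measure, the image of $d\mu(t)/t$ under $t\mapsto1/t$. By the Paley--Wiener--Schwartz theorem that measure is supported in $[-1,1]$, as required.
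\end{proof}

The following corollary extends the criteria of \cite[Theorems 4.1 and 6.2]{BG} to complex measures.

\begin{corollary}
Let $0<p\le q\le\infty$. Then $\Hm:F^p_\alpha\to F^q_\alpha$ is bounded if and only if $|\mu|((0,1))=0$, and compact if and only if $|\mu|((0,1])=0$.
\end{corollary}

\begin{proof}
Here $\gamma=0$ and $s=\infty$. If $|\mu|((0,1))=0$, then $\mu_n\to\mu(\{1\})$ by dominated convergence.
\end{proof}

\section{Boundedness from large to small spaces}\label{sec:small}

In this section $\mu$ is concentrated on $[1,\infty)$, as it must be by Theorem \ref{th:main}.

\begin{theorem}\label{th:small}
Let $0<p<q\le\infty$ and $1/s=1/p-1/q$. The following are equivalent:
\begin{itemize}
\item[(i)] $\Hm:F^q_\alpha\to F^p_\alpha$ is bounded.
\item[(ii)] $\Hm:F^q_\alpha\to F^p_\alpha$ is compact.
\item[(iii)] $\sum_n|\mu_n|^s<\infty$.
\end{itemize}
If $\mu\ge0$, they are also equivalent to
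\begin{itemize}
\item[(iv)] $\int_0^1\mu([1,1+h])^s\,h^{-2}\,dh<\infty$.
\end{itemize}
\end{theorem}

\begin{proof}
The first three are equivalent by Theorem \ref{th:main}, since $\gamma=0$. Let $\mu\ge0$ and $U_j=\mu([1,1+2^{-j}])$, $j\ge0$. By monotonicity, (iii) means $(2^{j/s}\mu_{2^j})\in\ell^s$ and (iv) means $(2^{j/s}U_j)\in\ell^s$. Splitting $[1,\infty)$ at the points $1+2^{-l}$, $0\le l\le j$, and using $2^h\le1+h\le e^h$ for $0\le h\le1$, we get
$$
e^{-2}U_j\le\mu_{2^j}\le U_j+\sum_{l=0}^{j-1}2^{-2^{j-l-1}}U_l+2^{-2^j}\mu_0 .
$$
Convolution with $(2^{l/s}2^{-2^{l-1}})_{l\ge1}$ is bounded on $\ell^s$, and the equivalence follows.
\end{proof}

Another special case of Theorem \ref{th:main} concerns a gain of angular integrability.

\begin{corollary}\label{cor:ang}
Let $0<q<p\le\infty$. Then $\Hm:F^q_\alpha\to F^{p,q,\alpha}$ is bounded if and only if $\sup_n|\mu_n|(n+1)^{\frac1{2q}-\frac1{2p}}<\infty$.
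\end{corollary}

These results close the gaps in \cite[Theorems 5.2--5.4 and 5.6]{BG}. For $F^\infty_\alpha\to F^1_\alpha$ the sufficient condition found there is the exact one. For $F^2_\alpha\to F^p_\alpha$ and $F^q_\alpha\to F^{2,q,\alpha}$ it is the necessary condition that is exact. The case $q=1$, $p=\infty$, $\mu\ge0$ of Corollary \ref{cor:ang} is \cite[Theorem 5.5]{BG}.

\section{Some examples}\label{sec:ex}

\begin{example}
For $b>0$ let $d\mu(t)=\Gamma(b)^{-1}(\log t)^{b-1}t^{-1}dt$ on $(1,\infty)$. Then $\mu_n=(n+1)^{-b}$, so $\Hm:F^q_\alpha\to F^p_\alpha$ is bounded if and only if $1/p-1/q<b$. For $b=1$ this is the Hardy operator $f\mapsto z^{-1}\int_0^zf$. It maps $F^\infty_\alpha$ into $F^p_\alpha$ for all $p>1$ \cite[Example 8.1]{BG}, and we see that this fails for $p=1$.
\end{example}

\begin{example}\label{ex:osc}
Let $d\mu(t)=e^{i/\log t}t^{-1}dt$ on $(1,\infty)$, so that $\mathscr H_{|\mu|}$ is the Hardy operator and $\mu_n=\int_0^\infty e^{-(n+1)y+i/y}dy$. In the sector $-\pi/4\le\arg y\le0$ we have $\operatorname{Re}(i/y)\le0$, so the path can be rotated to $\arg y=-\pi/4$. Hence
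$$
|\mu_n|\le\int_0^\infty e^{-((n+1)\rho+1/\rho)/\sqrt2}d\rho\le\sqrt2\,e^{-\sqrt{2n}}.
$$
Unlike $\mathscr H_{|\mu|}$, the operator $\Hm$ maps $F^\infty_\alpha$ compactly into $F^p_\alpha$ for every $p>0$.
\end{example}

\begin{example}
The measure $d\mu(t)=e^{-1/t}t^{-1}dt$ on $(0,\infty)$ gives the Laplace--Borel transform $\Hm f(z)=\int_0^\infty f(yz)e^{-y}dy$, with $\mu_n=n!$. Let $\phi_1(r)=r^a/a$ and $\phi_2(r)=r^b/b$, where $b>0$ and $1/a=1+1/b$. By Stirling's formula the norm of $u_n$ in $F^{p,p}_{\phi_1}$ is $\asymp(n/e)^{n/a}n^{(2/a-1/2)/p}$ for $n\ge1$, and similarly for $\phi_2$. Thus $\eta_n\asymp(n+1)^{1/2-2/p}$. By Theorem \ref{th:weighted}, $\Hm:F^{p,p}_{\phi_1}\to F^{p,p}_{\phi_2}$ is bounded if and only if $p\le4$, and compact if and only if $p<4$.
\end{example}

\begin{example}\label{ex:fail}
Theorem \ref{th:weighted} does not extend to all radial weights, even subharmonic ones. Let $\phi_1(r)=\frac14(\log^+r)^2$, $X=F^{\infty,\infty}_{\phi_1}$ and $Y=F^\infty_1$. For $n\ge1$ we have $\|u_n\|_X=e^{n^2}$ and
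$$
\frac{\|u_n\|_X}{\|u_n\|_Y}=e^{w(n)},\qquad w(x)=x^2-\frac x2\log\frac xe .
$$
On $[1,\infty)$, $w'>0$ and $w''\ge1$. Let $d\mu(t)/t$ have mass $e^{w(j)-jw'(j)}$ at $e^{-w'(j)}$ for each $j\ge1$. Then $\mu_0\le\mu_1$ and, for $n\ge1$,
$$
e^{w(n)}\le\mu_n=\sum_{j\ge1}e^{w(j)+(n-j)w'(j)}\le e^{w(n)}\sum_{j\in\mathbb Z}e^{-j^2/2}.
$$
So $\eta\in\ell^\infty$, and $\Hm$ is defined on $X$ by Cauchy's estimates. The function $f=\sum e^{-n^2}u_n$ belongs to $X$, since $f(e^x)=e^{x^2/4}\sum e^{-(n-x/2)^2}$. However, \eqref{eq:mono} for $Y$, where $r_k=k$, gives
$$
\Hm f(k)\ge\sum_{n\in I_k}\frac{k^n}{\|u_n\|_Y}\gtrsim k\,e^{k^2/2},\qquad k\ge2.
$$
Hence $\Hm f\notin Y$.
\end{example}

\section{Summing operators}

Again $\mu$ is a complex measure concentrated on $[1,\infty)$. On the classical Fock spaces Theorem \ref{th:ideal} takes a particularly simple form.

\begin{theorem}\label{th:classical}
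Let $0<p,q\le\infty$ and let $\A$ be an ideal. Then
$$
\Hm\in\A(F^p_\alpha,F^q_\alpha)\iff D_{(\mu_n)}\in\A(\ell^p,\ell^q).
$$
The same holds if $F^\infty_\alpha$ and $\ell^\infty$ are replaced throughout by $f^\infty_\alpha$ and $c_0$.
\end{theorem}

\begin{proof}
By \eqref{eq:gauss}, $|d_n|\asymp|\mu_n|$, and we apply Theorem \ref{th:ideal}. All the operators used in the proofs of that theorem and of Lemma \ref{lem:spread} send polynomials or finite sequences to polynomials or finite sequences. They therefore restrict to $f^\infty_\alpha$ and $c_0$, and the same proofs give the last assertion.
\end{proof}

Known results on diagonal operators can now be transferred. Let $1\le p,q\le\infty$, $1\le r<\infty$ and $1/p+1/p'=1$. Tong \cite{Tong} proved that a diagonal operator $\ell^p\to\ell^q$ is nuclear exactly when its entries satisfy the condition in (i) below. Garling \cite[Theorem 9]{Garling} proved that a diagonal operator on $\ell^p$ is $r$-summing exactly when they satisfy the condition in (ii).

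\begin{corollary}\label{cor:sum}
Let $1\le p,q\le\infty$ and $1\le r<\infty$.
\begin{itemize}
\item[(i)] $\Hm:F^p_\alpha\to F^q_\alpha$ is nuclear if and only if $(\mu_n)\in\ell^\varrho$, where $1/\varrho=1-(1/p-1/q)_+$, with $c_0$ in place of $\ell^\varrho$ when $(p,q)=(1,\infty)$.
\item[(ii)] $\Hm:F^p_\alpha\to F^p_\alpha$ is $r$-summing if and only if $(\mu_n)\in\ell^\varrho$, where $\varrho=2$ for $p\le2$ and $\varrho=\max\{p',\min\{r,p\}\}$ for $p>2$.
\end{itemize}
\end{corollary}

Thus the sufficient condition for nuclearity in \cite[Proposition 9.3(i)]{BG} is necessary. For $1\le p\le2$, the operator $\Hm$ is $p$-summing on $F^{p'}_\alpha$ exactly when $(\mu_n)\in\ell^p$, which closes the gap in \cite[Proposition 9.4]{BG}. Garling's classification of the $r$-summing diagonal operators from $\ell^p$ to $\ell^q$ has been completed for all $(p,q,r)$ by Fan, He, Wang and Zeng \cite{FHWZ}. By Theorem \ref{th:classical}, their conditions applied to $(\mu_n)$ characterize the $r$-summing Hausdorff operators from $F^p_\alpha$ to $F^q_\alpha$.

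Finally, the first three conditions of \cite[Theorem 9.2]{BG} are equivalent.

\begin{corollary}
The following are equivalent:
\begin{itemize}
\item[(i)] $\sum_n|\mu_n|<\infty$.
\item[(ii)] $\Hm$ is nuclear on $f^\infty_\alpha$.
\item[(iii)] $\Hm$ is absolutely summing on $f^\infty_\alpha$.
\end{itemize}
\end{corollary}

\begin{proof}
By Theorem \ref{th:classical} we may consider $D_{(\mu_n)}$ on $c_0$. Then (i) $\Rightarrow$ (ii) $\Rightarrow$ (iii) are clear, and (iii) $\Rightarrow$ (i) holds because the unit vectors of $c_0$ are weakly summable.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BFR} W. Bauer, R. Fulsche, M. A. Rodriguez Rodriguez, \emph{Operators in the Fock--Toeplitz algebra}, arXiv:2405.20792.

\bibitem{BG} \'O. Blasco, A. Galbis, \emph{Boundedness and compactness of Hausdorff operators on Fock spaces}, Trans. Amer. Math. Soc. (2024). Results are numbered as in arXiv:2310.01059.

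\bibitem{Bonet} J. Bonet, \emph{Hausdorff operators on weighted Banach spaces of type $H^\infty$}, Complex Anal. Oper. Theory 16 (2022).

\bibitem{DFT} D. K. Dileep, X. Fang, P. T. Tien, \emph{Positive Toeplitz operators between Gaussian mixed-norm Fock spaces}, arXiv:2610.40236.

\bibitem{Duren} P. L. Duren, \emph{Theory of $H^p$ spaces}, Academic Press, 1970.

\bibitem{FHWZ} Z. Fan, B. He, X. Wang, Z. Zeng, \emph{Absolute summability from diagonal operators to Carleson embeddings and Hankel operators}, arXiv:2511.22165.

\bibitem{FT} X. Fang, P. T. Tien, \emph{Sharp Gaussian mixed-norm theory for Fock spaces}, arXiv:2609.26821.

\bibitem{GS} P. Galanopoulos, G. Stylogiannis, \emph{Hausdorff operators on Fock spaces}, arXiv:2008.06684.

\bibitem{Garling} D. J. H. Garling, \emph{Diagonal mappings between sequence spaces}, Studia Math. 51 (1974), 129--138.

\bibitem{GW} D. J. H. Garling, P. Wojtaszczyk, \emph{Some Bargmann spaces of analytic functions}, Lecture Notes in Pure and Appl. Math. 172, Dekker, 1995, 123--138.

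\bibitem{HL} Z. Hu, X. Lv, \emph{Toeplitz operators from one Fock space to another}, Integral Equations Operator Theory 70 (2011), 541--559.

\bibitem{HW} Z. Hu, E. Wang, \emph{Absolutely summing Toeplitz operators on Fock spaces}, preprint, 2025.

\bibitem{Liu} Y. Liu, \emph{Hausdorff operators on weighted mixed norm Fock spaces}, arXiv:2410.07748.

\bibitem{Lusky} W. Lusky, \emph{On the isomorphism classes of weighted spaces of harmonic and holomorphic functions}, Studia Math. 175 (2006), 19--45.

\bibitem{MLZ} T. Ma, Y. Lu, C. Zu, \emph{Nuclear Toeplitz operators between Fock spaces}, arXiv:2601.10217.

\bibitem{Pietsch} A. Pietsch, \emph{Operator ideals}, North-Holland, 1980.

\bibitem{Tong} A. Tong, \emph{Diagonal nuclear operators on $l_p$ spaces}, Trans. Amer. Math. Soc. 143 (1969), 235--247.

\end{thebibliography}

\end{document}
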